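\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Cay{\mathrm{Cay}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\tr{\mathrm{tr}}
\newcommand\calW{\mathcal{W}}
\newcommand\calH{\mathcal{H}}
\newcommand\bbE{\mathbb{E}}
\newcommand\bbF{\mathbb{F}}
\newcommand\bbR{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Asymptotic identification of vertex-transitive graphs]{Asymptotic Weisfeiler--Leman identification of vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherent closure of a graph is the matrix algebra computed by the two-dimensional Weisfeiler--Leman algorithm. It determines the automorphism group of the graph, but is not determined by it. Let $X$ be a transitive permutation group of degree $r$ and order at most $r^{1+c}$, where $c>0$ is an absolute constant. We prove that almost all $X$-invariant graphs have the largest possible coherent closure, and that the same holds for their standard double covers. We deduce that almost all vertex-transitive graphs are identified by the Weisfeiler--Leman algorithm and have no quantum symmetry, and that vertex-transitive graphs can be canonically labeled in polynomial average time. This is a vertex-transitive analogue of the Babai--Erd\H{o}s--Selkow theorem, previously known for circulant graphs. Our main theorem also extends the asymptotic enumeration of graphical regular representations to all transitive groups with small point stabilizers, and its proof does not use the classification of finite simple groups.
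\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a transitive permutation group on a set $\Omega$ of size $r$. A \emph{color} of $X$ is the union of an orbit of $X$ on $\Omega\times\Omega$ with its transpose. The $X$-invariant graphs on $\Omega$ are precisely the unions of colors, where the diagonal color stands for a loop at every vertex. Each of them is invariant under the group $X^*$ of all permutations of $\Omega$ that preserve every color. If $X=R(G)$ is the right regular representation of a group $G$, then these graphs are the \emph{Cayley graphs} $\Cay(G,S)$, in which $S=S^{-1}\subseteq G$ and $x$ is adjacent to $y$ whenever $yx^{-1}\in S$.

A graph with prescribed symmetries is expected to have, typically, no further symmetries beyond the forced ones. For regular groups this expectation goes back to conjectures of Babai, Godsil, Imrich and Lov\'asz~\cite{BG1982}. It was confirmed for digraphs by Morris and Spiga~\cite{MS2021}, and for graphs in~\cite{DSV2016,MSV2015,XZ2023}, with the aid of the classification of finite simple groups. Frobenius groups were treated by Spiga~\cite{S2020}. One may ask the same question for the \emph{standard double cover} $D(\Gamma)=\Gamma\times K_2$, and $\Gamma$ is called \emph{stable} if $\Aut(D(\Gamma))=\Aut(\Gamma)\times C_2$. Xia, Zhang and Zheng~\cite{XZZ2026} showed that almost all Cayley graphs on abelian groups are stable, and recorded Xia's conjecture that this holds for arbitrary groups.

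These results tell us what the automorphism group is, but not whether it can be read off from the graph. The standard framework for the latter question is as follows. A \emph{coherent algebra} on $\Omega$ is an algebra of real $\Omega\times\Omega$ matrices that contains the identity matrix $I$ and the all-one matrix $J$, and is closed under transposition and the entrywise product $\circ$. The \emph{coherent closure} $\calW(\Gamma)$ of a graph $\Gamma$ is the smallest coherent algebra containing its adjacency matrix. It is computed in polynomial time by the two-dimensional Weisfeiler--Leman algorithm~\cite{WL1968}. We say that $\Gamma$ is \emph{WL-identified} if this algorithm distinguishes $\Gamma$ from every graph not isomorphic to it. Equivalently, $\Gamma$ is defined up to isomorphism by a first-order sentence with counting quantifiers and three variables~\cite{CFI1992}. The algebra $\calW(\Gamma)$ determines $\Aut(\Gamma)$, but the converse fails badly: a strongly regular graph has a three-dimensional coherent closure even if its automorphism group is trivial.

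By a classical theorem of Babai, Erd\H{o}s and Selkow~\cite{BES1980}, combinatorial refinement identifies and canonically labels almost all graphs. Their argument starts from the differences between vertex degrees, so it says nothing about vertex-transitive graphs. In the worst case, no fixed dimension of the Weisfeiler--Leman algorithm suffices even for circulant graphs~\cite{WRP2025}. To our knowledge, the only previous result of Babai--Erd\H{o}s--Selkow type in the vertex-transitive setting is due to Verbitsky and Zhukovskii~\cite{VZ2023}, who treated Cayley graphs of cyclic groups through their eigenvalues.

In this paper we treat all finite groups, and more generally all transitive groups with small point stabilizers. Let $\calW(X)$ be the smallest coherent algebra containing the adjacency matrices of all colors of $X$. Every $X$-invariant graph $\Gamma$ satisfies $\calW(\Gamma)\subseteq\calW(X)$ and $\calW(D(\Gamma))\subseteq\calW(X)\otimes\calW(K_2)$. Our main result states that equality is typical. Logarithms without a base are natural.

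\begin{theorem}\label{thmMain}
Let $X$ be a transitive permutation group of degree $r\geq3$, let $\varepsilon\in(0,1)$, and let $\lambda=r^{\varepsilon^2/3000}$. Suppose that the point stabilizers of $X$ have order at most $\lambda/\log r$. Form a graph $\Gamma$ by including the colors of $X$ independently, each non-diagonal color with some probability in $[r^{\varepsilon-1},1-r^{\varepsilon-1}]$. Then, with probability at least $1-\exp(-\lambda)$,
\begin{equation}\label{eqMain}
\calW(\Gamma)=\calW(X)\ \text{ and }\ \calW(D(\Gamma))=\calW(X)\otimes\calW(K_2),
\end{equation}
and consequently $\Aut(\Gamma)=X^*$ and $\Gamma$ is stable.
\end{theorem}

The probability of the diagonal color is arbitrary, so loops may be either allowed or forbidden in what follows. The parameter $\varepsilon$ may depend on $r$. For Cayley graphs this allows expected valency as small as $\exp(\sqrt{3000\log r\log\log r})=r^{o(1)}$. Moreover, the probabilities need not be equal. Thus one may start from an arbitrary $X$-invariant graph and toggle each color with probability $r^{\varepsilon-1}$, as in the smoothed analysis of~\cite{AKM2024}.

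For non-regular groups, the conclusion appears to be new already at the level of automorphism groups. It decides which large transitive groups with small stabilizers are automorphism groups of graphs.

\begin{corollary}\label{corAut}
Let $X$ be a transitive permutation group of sufficiently large degree $r$ with $|X|\leq r^{1+1/4000}$. Then the proportion of $X$-invariant graphs $\Gamma$ satisfying~\eqref{eqMain}, and hence $\Aut(D(\Gamma))=X^*\times C_2$, is at least $1-\exp(-r^{1/4000})$. In particular, the permutation group $X$ is the full automorphism group of a graph if and only if $X=X^*$.
\end{corollary}

The exponent cannot be raised to $2$. Indeed, the automorphism group of a Paley graph of prime order $r$ has order $r(r-1)/2$, and half of its invariant simple graphs are complete or empty. For $X=R(G)$, Corollary~\ref{corAut} recovers the asymptotic conclusions of~\cite{DSV2016,MSV2015,XZ2023,XZZ2026} without the classification, although with a weaker error term, and includes the conjecture recorded in~\cite{XZZ2026}.

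The next two theorems need the full strength of~\eqref{eqMain}. Quantum symmetry and generalized dicyclic groups are defined in Section~\ref{sec2}.

\begin{theorem}\label{thmCayley}
Let $G$ be a group of sufficiently large order $r$. Then, for a proportion at least $1-\exp(-r^{1/4000})$ of the inverse-closed subsets $S$ of $G$, the following statements hold.
\begin{enumerate}[\rm(a)]
\item If $G$ is not of the form $C_4^2\times C_2^\ell$ with $\ell\geq0$, then $\Cay(G,S)$ is WL-identified.
\item $\Cay(G,S)$ has quantum symmetry if and only if $G$ is generalized dicyclic or of the form $C_4\times C_2^\ell$ with $\ell\geq0$.
\end{enumerate}
\end{theorem}

By an \emph{unlabeled} graph we mean an isomorphism class of simple graphs. Su and Xia~\cite{SX2026} recently proved the McKay--Praeger conjecture that almost all unlabeled vertex-transitive graphs are Cayley graphs. With their theorem, which does use the classification, we obtain the following.

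\begin{theorem}\label{thmVT}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item For sufficiently large $r$, the proportion of unlabeled vertex-transitive graphs $\Gamma$ of order $r$ that are WL-identified, have no quantum symmetry and satisfy $\calW(D(\Gamma))=\calW(\Gamma)\otimes\calW(K_2)$ is at least $1-\exp(-r^{1/5000})$.
\item There is a deterministic algorithm that computes a canonical form of every graph and has average running time $r^{O(1)}$ over the unlabeled vertex-transitive graphs of order $r$. The same bound holds for the average over the graphs $\Cay(G,S)$ on any given group $G$ of order $r$. The input may be labeled arbitrarily, and no group is supplied to the algorithm.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thmMain}, we attach to each pair of vertices many counts of chains of cycles, all of which lie in the coherent closure. We show that the differences between the counts at two colors are jointly almost uniform modulo a prime. The idea of proving such equidistribution by restricting to disjoint copies of a pattern, and then applying an estimate of Babai, Nisan and Szegedy~\cite{BNS1992}, was used for Erd\H{o}s--R\'enyi graphs by Kolaitis and Kopparty~\cite{KK2013}. Our graphs have at most $r$ random bits, and the relations of $X$ could make the contributions of a pattern at two colors cancel. Lemma~\ref{lmWalk} controls this cancellation uniformly in $X$.

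Section~\ref{sec2} collects the tools that we need. In Section~\ref{sec3} we reduce Theorem~\ref{thmMain} to a bound on character sums, which is established in Section~\ref{sec4}. The results stated above are then derived in Section~\ref{sec5}. We have not tried to optimize the constants.

\section{Preliminaries}\label{sec2}

A coherent algebra has a unique basis of $(0,1)$-matrices with sum $J$, whose supports are called its \emph{basis relations}. Hence it contains the indicator matrix of each common level set of any family of its members. The matrices fixed by a permutation of $\Omega$ form a coherent algebra, so every automorphism of $\Gamma$ fixes each member of $\calW(\Gamma)$.

A coherent algebra is \emph{separable} if every linear bijection onto a coherent algebra that preserves both products is induced by a bijection of the underlying sets. It is \emph{quasi-thin} if $I$ is a basis matrix and all basis matrices have row sums at most $2$. Its \emph{thin residue} is the set of basis relations contained in the equivalence relation generated by the supports of the matrices $BB^{\mathsf T}$, where $B$ runs over the basis matrices.

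A \emph{magic unitary} is a square matrix $(u_{x,a})$ of projections in a unital $C^*$-algebra such that each row and each column sums to $1$. A graph has \emph{quantum symmetry} if its adjacency matrix commutes with some magic unitary whose entries do not all commute.

\begin{lemma}\label{lmKnown}
Let $\Gamma$ be a graph.
\begin{enumerate}[\rm(a)]
\item {\rm(\cite{FKV2021})} $\Gamma$ is WL-identified if and only if $\calW(\Gamma)$ is separable.
\item {\rm(\cite{MP2012})} A quasi-thin coherent algebra is separable unless its thin residue is a Klein four-group under composition of relations.
\item {\rm(\cite{LMR2020})} If a magic unitary $(u_{x,a})$ commutes with the adjacency matrix of $\Gamma$, then $u_{x,a}u_{y,b}=0$ whenever $(x,y)$ and $(a,b)$ lie in different basis relations of $\calW(\Gamma)$.
\item {\rm(\cite{Sch2020a})} If $\Gamma$ has two nontrivial automorphisms with disjoint supports, then $\Gamma$ has quantum symmetry.
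\end{enumerate}
\end{lemma}

For a prime $q$ and $a\in\bbF_q$, write $\psi(a)=\exp(2\pi\mathrm{i}a/q)$. The following is a version of the estimate for the generalized inner product in~\cite{BNS1992}.

\begin{lemma}\label{lmBNS}
Let $y=(y_{t,s})$ be uniformly distributed on $\{0,1\}^{m\times d}$, and let
\[
P(y)=\sum_{t=1}^m a_t\prod_{s=1}^d y_{t,s}+P'(y),
\]
where $a_1,\ldots,a_m\in\bbF_q-\{0\}$ and each monomial of the polynomial $P'$ over $\bbF_q$ involves fewer than $d$ distinct variables. Then $|\bbE\,\psi(P(y))|\leq\exp(-8m/(4^dq^2))$.
\end{lemma}

\begin{proof}
Let $y'$ be an independent copy of $y$, and apply the Cauchy--Schwarz inequality once for each of the $d$ columns of $y$. Every monomial of $P'$ misses a column, and so cancels in the resulting alternating sum. Hence
\[
|\bbE\,\psi(P(y))|^{2^d}\leq\bbE\,\psi\Big(\sum_{t=1}^m a_t\prod_{s=1}^d(y_{t,s}-y'_{t,s})\Big)
=\prod_{t=1}^m\Big(1-\frac{1-\cos(2\pi a_t/q)}{2^d}\Big).
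\]
The lemma follows since $1-\cos(2\pi a_t/q)\geq8/q^2$.
\end{proof}

We next describe $\calW(R(G))$ for a finite group $G$. Its basis relations have the form $\{(x,y)\mid yx^{-1}\in B\}$, where $B$ runs over the parts of a partition of $G$. We call these parts \emph{basic sets}. Each of them is contained in some $\{g,g^{-1}\}$, so $\calW(R(G))$ is quasi-thin. The elements $g$ for which $\{g\}$ is basic form a subgroup $N$, which contains all involutions of $G$.

A group is \emph{generalized dicyclic} if it has an abelian subgroup of index $2$ and exponent greater than $2$ that is inverted by an element of order $4$. The next lemma parallels the determination of $R(G)^*$ in~\cite{BDS2013}.

\begin{lemma}\label{lmGroup}
One of the following holds:
\begin{enumerate}[\rm(a)]
\item $N=G$;
\item $G$ is abelian of exponent greater than $2$, and $N=\{g\in G\mid g^2=1\}$;
\item $G$ is generalized dicyclic, $|G:N|\in\{2,4\}$, and all elements of $G-N$ square to the same involution.
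\end{enumerate}
In each case, $|R(G)^*|\leq8|G|$.
\end{lemma}

\begin{proof}
Suppose that $N\neq G$, and take $g\in N$ and $x\in G-N$. The set $\{gx,gx^{-1}\}$ is a union of basic sets outside $N$, so $gx^{-1}=(gx)^{-1}$. Thus every element of $G-N$ inverts $N$, and $N$ is abelian.

Assume first that $N$ has exponent greater than $2$. A product of two elements of $G-N$ centralizes $N$ and therefore lies in $N$. Hence $|G:N|=2$. The element $x^2\neq1$ is both inverted and centralized by $x$, and $(gx)^2=x^2$. This gives~(c).

Assume next that $N$ has exponent at most $2$. Then $N$ is central and all basic sets are inverse-closed. Thus $\calW(R(G))$ consists of symmetric matrices, and so is commutative. If $G$ is abelian, then~(b) holds. Otherwise, take any non-commuting $x,y\in G$. We have $xy\in\{y^{-1}x,yx^{-1},y^{-1}x^{-1}\}$, and the last possibility is excluded as involutions are central. Hence one of the two elements inverts the other, say $x$ inverts $y$. Applying this conclusion to $x$ and $xy$ gives $x^2=y^{\pm2}$, whence $\la x,y\ra\cong Q_8$. It follows that every subgroup of $G$ is normal and every non-central element has order $4$. By Dedekind's theorem, $G\cong Q_8\times C_2^\ell$, and~(c) holds.

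Finally, let $\varphi\in R(G)^*$ fix $1$. Then $x^\varphi\in\{x,x^{-1}\}$ and $(gx)^\varphi=gx^\varphi$ for all $x\in G$ and $g\in N$. In cases~(a) and~(c), this leaves at most $2^{|G:N|-1}\leq8$ choices for $\varphi$. In case~(b), $\varphi$ cannot fix some $x\notin N$ and invert some $y\notin N$, since $xy\neq(xy^{-1})^{\pm1}$. So there are at most two choices.
\end{proof}

\section{Reduction of the proof}\label{sec3}

Throughout Sections~\ref{sec3} and~\ref{sec4}, we adopt the hypotheses of Theorem~\ref{thmMain}, and write $h=|X|/r$ and $p=r^{\varepsilon-1}$. For a color $e$, let $A_e$ be its adjacency matrix and $v_e$ its valency, so that $1\leq v_e\leq2h$. The matrices $A_e$ form a basis of the space $\calH$ of real symmetric $X$-invariant matrices. For a symmetric $X$-invariant matrix $Y$, denote by $Y[e]$ its entry at the pairs of color $e$. The adjacency matrix of $\Gamma$ is
\[
A=\sum_e\xi_eA_e,
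\]
where the $\xi_e\in\{0,1\}$ are independent.

For a sequence $w=(w_0,\ldots,w_j)$ of positive odd integers and a square matrix $Z$, define $Q_w(Z)$ recursively. If $j=0$, let $Q_w(Z)=Z^{w_0}$. Otherwise, let
\begin{equation}\label{eqQ}
Q_w(Z)=\sum_{t=0}^{w_0-1}Z^t\big(Z\circ Q_{(w_1,\ldots,w_j)}(Z)\big)Z^{w_0-1-t}.
\end{equation}
The entries of $Q_w(Z)$ are homogeneous integer polynomials of degree $|w|=w_0+\cdots+w_j$ in the entries of $Z$. Moreover, $Q_w(A)\in\calH\cap\calW(\Gamma)$.

We now fix the parameters. Choose an odd integer $k$ with $5/\varepsilon\leq k\leq7/\varepsilon$, so that $k\geq7$, and let
\[
L=\lambda^k,\qquad T=\lceil L^{30}\rceil,\qquad j=\lceil2\log_2\lambda\rceil,\qquad\Lambda=\{k\}\times\{k,k+2\}^j.
\]
Choose a prime $q$ with $L^2<q\leq2L^2$. From $r^{1/3000}\geq\lambda\geq h\log r$ and $r\geq3$ we obtain $\lambda\geq\log r>200$. Also $\lambda^{k^2}\leq r^{49/3000}\leq r^{1/60}$. Hence $2(k+3)\leq k^2\leq\log r$, and so $2(k+3)h\leq\lambda$. For $w\in\Lambda$ we have $|w|\leq(j+1)(k+2)\leq6\log_2L$. Therefore,
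\begin{equation}\label{eqPar}
r\geq L^{60k},\quad(2kh)^k\leq L,\quad(k+3)!\,(2h)^{k+3}\leq L^2,\quad|w|\leq L,\quad4^{|w|}\leq L^{12}.
\end{equation}
The \emph{signature} of a color $e$ is the vector $(Q_w(A)[e])_{w\in\Lambda}$.

\begin{lemma}\label{lmSignature}
If distinct colors have distinct signatures, then~\eqref{eqMain} holds. Moreover,~\eqref{eqMain} implies that $\Aut(\Gamma)=X^*$ and $\Aut(D(\Gamma))=X^*\times C_2$.
\end{lemma}

\begin{proof}
Each color is a common level set of the matrices $Q_w(A)$, so $\calW(\Gamma)=\calW(X)$.

Let $\sigma$ be the adjacency matrix of $K_2$, so that $D(\Gamma)$ has adjacency matrix $A\otimes\sigma$. As the terms of $w$ are odd, induction gives $Q_w(A\otimes\sigma)=Q_w(A)\otimes\sigma$. Hence $A_e\otimes\sigma\in\calW(D(\Gamma))$ for each color $e$ with nonzero signature. At most one color is omitted, so the sum $B$ of these matrices $A_e$ has row sums at least $r-2h>r/2$. Thus $B^3$ has positive entries, and $J\otimes\sigma$ is the indicator matrix of the support of $(B\otimes\sigma)^3$. It follows that $\calW(D(\Gamma))$ contains $A_e\otimes\sigma$ for every color $e$. In particular it contains $I\otimes\sigma$, and hence every $A_e\otimes\sigma^2$. These matrices generate the coherent algebra $\calW(X)\otimes\calW(K_2)$, which proves~\eqref{eqMain}.

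Under~\eqref{eqMain}, an automorphism of $\Gamma$ fixes each $A_e$, and so lies in $X^*$. An automorphism of $D(\Gamma)$ fixes $I\otimes\sigma$ and $J\otimes\sigma$, and so lies in $\Sym(\Omega)\times C_2$. The last assertion follows.
\end{proof}

For distinct colors $e,e'$ and $\theta\in\bbF_q^\Lambda$, let
\[
P_{e,e',\theta}=\sum_{w\in\Lambda}\theta_w\big(Q_w(A)[e]-Q_w(A)[e']\big),
\]
regarded as a polynomial over $\bbF_q$ in the variables $\xi_f$. Equal signatures are congruent modulo $q$. Hence, by the orthogonality of characters,
\begin{equation}\label{eqFourier}
\Pr(e\text{ and }e'\text{ have the same signature})\leq q^{-2^j}+\max_{\theta\neq0}\big|\bbE\,\psi(P_{e,e',\theta})\big|.
\end{equation}
It remains to bound the last term.

\section{Bounding the character sums}\label{sec4}

Fix distinct colors $e$ and $e'$. We shall find a set of variables such that, once all the other variables are fixed, $P_{e,e',\theta}$ takes the form in Lemma~\ref{lmBNS}.

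A \emph{walk} of length $\ell$ is any sequence of $\ell+1$ points of $\Omega$, and its colors are those of its $\ell$ consecutive pairs. For colors $e_1,\ldots,e_\ell$ and $f$, let
\[
\nu(e_1,\ldots,e_\ell;f)=\Big(\sum_{\pi\in\Sym(\ell)}A_{e_{\pi(1)}}\cdots A_{e_{\pi(\ell)}}\Big)[f].
\]
This is an integer between $0$ and $\ell!\,(2h)^\ell$. If $U=\{e_1,\ldots,e_\ell\}$ has size $\ell$, we denote it by $\nu(U;f)$. It then counts the walks of length $\ell$ that join a given pair of color $f$ and use each color in $U$ once.

\subsection{Walks that separate two colors}

The group $X$ may force $\nu(U;e)=\nu(U;e')$ for many of the sets $U$ at which these numbers are nonzero. The next lemma shows that enough sets remain.

\begin{lemma}\label{lmWalk}
There is a pair $(\alpha,\beta)$ of color $e$ or $e'$ such that the colors $e_1,\ldots,e_k$ of a uniformly random walk of length $k$ from $\alpha$ to $\beta$ satisfy
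\begin{equation}\label{eqSep}
\nu(e_1,\ldots,e_k;e)\neq\nu(e_1,\ldots,e_k;e')
\end{equation}
with probability at least $(2kh)^{-5k}$.
\end{lemma}

\begin{proof}
Equip $\calH$ with the inner product $\la Y,Z\ra=\tr(YZ)/r$, for which the matrices $A_f/\sqrt{v_f}$ form an orthonormal basis. Let $M=A_e/v_e-A_{e'}/v_{e'}$. Then $\la M,Y\ra=Y[e]-Y[e']$ for $Y\in\calH$, the eigenvalues of $M$ lie in $[-2,2]$, and
\[
\la M,M\ra=1/v_e+1/v_{e'}\geq1/h.
\]
Define a $k$-linear form on $\calH$ by
\[
\Phi(Z_1,\ldots,Z_k)=\Big\la M,\sum_{\pi\in\Sym(k)}Z_{\pi(1)}\cdots Z_{\pi(k)}\Big\ra.
\]
Let $\|\Phi\|^2$ be the sum of the squares of its values on all $k$-tuples from an orthonormal basis. This is independent of the basis. We bound it from below using a basis adapted to $M$.

Decompose each eigenspace of $M$ as an orthogonal sum of irreducible $\bbR X$-modules. This gives $\bbR^\Omega=\bigoplus_i\bigoplus_{a=1}^{n_i}V_{i,a}$, where $i$ indexes the isomorphism types, $\dim V_{i,a}=m_i$, and $M$ acts on $V_{i,a}$ as a scalar $\mu_{i,a}$. The endomorphism algebra of $V_{i,a}$ has dimension at most $4$, so Wedderburn's theorem gives $\sum_im_i^2\leq4|X|=4rh$. Let
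\[
s_i=\frac{m_i}{r}\sum_{a=1}^{n_i}\mu_{i,a}^2.
\]
Then $\sum_is_i=\la M,M\ra\geq1/h$ and $s_i\leq4m_in_i/r$. The types with $n_i<m_i/(32h^2)$ contribute at most $\sum_im_i^2/(8h^2r)\leq1/(2h)$ to this sum. Thus
\begin{equation}\label{eqMass}
\sum_{i\,:\,n_i\geq m_i/(32h^2)}s_i\geq\frac1{2h}.
\end{equation}

Fix $i$. A symmetric endomorphism of an irreducible $\bbR X$-module is scalar, so we can choose $X$-isomorphisms $V_{i,1}\to V_{i,a}$ that are isometries. They yield $X$-invariant matrices $E_{ab}$, mapping $V_{i,b}$ onto $V_{i,a}$ and vanishing on $V_{i,b}^\perp$, such that
\[
E_{ab}E_{cd}=\delta_{bc}E_{ad},\qquad E_{ab}^{\mathsf T}=E_{ba},\qquad\tr(ME_{ab})=\delta_{ab}m_i\mu_{i,a}.
\]
Let $H_{aa}=E_{aa}$, and let $H_{ab}=E_{ab}+E_{ba}$ for $a\neq b$. These matrices lie in $\calH$ and have squared norm at most $2m_i/r$. They are pairwise orthogonal as $i$ and $\{a,b\}$ vary.

Take $a_1,\ldots,a_k\in\{1,\ldots,n_i\}$, with subscripts read modulo $k$. Then
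\[
\Phi(H_{a_1a_2},H_{a_2a_3},\ldots,H_{a_ka_1})=\frac{m_i}{r}\sum_{(\pi,b)}\mu_{i,b_1},
\]
where the sum is over all $\pi\in\Sym(k)$ and $b=(b_1,\ldots,b_k)$ such that $\{b_t,b_{t+1}\}=\{a_{\pi(t)},a_{\pi(t)+1}\}$ for every $t$. Each such $b$ is a rearrangement of $(a_1,\ldots,a_k)$. The set of pairs $(\pi,b)$ is nonempty, and simultaneous cyclic rotation of $\pi$ and $b$ acts freely on it. Each rotation orbit contributes $\mu_{i,a_1}+\cdots+\mu_{i,a_k}$ to the sum. Hence
\[
|\Phi(H_{a_1a_2},\ldots,H_{a_ka_1})|\geq\frac{m_i}{r}\,|\mu_{i,a_1}+\cdots+\mu_{i,a_k}|.
\]
A given tuple of matrices arises from at most two sequences $(a_1,\ldots,a_k)$, since the tuple and $a_1$ determine the sequence. Moreover,
\[
\sum_{a_1,\ldots,a_k}(\mu_{i,a_1}+\cdots+\mu_{i,a_k})^2=kn_i^{k-1}\sum_a\mu_{i,a}^2+k(k-1)n_i^{k-2}\Big(\sum_a\mu_{i,a}\Big)^2.
\]
After normalizing the matrices $H_{ab}$, we see that type $i$ contributes to $\|\Phi\|^2$ at least
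\[
\frac12\Big(\frac r{2m_i}\Big)^k\Big(\frac{m_i}r\Big)^2kn_i^{k-1}\sum_a\mu_{i,a}^2\geq2^{-k}\Big(\frac{rn_i}{m_i}\Big)^{k-1}s_i.
\]
Together with~\eqref{eqMass}, this gives $\|\Phi\|^2\geq r^{k-1}(8h)^{-2k}$.

We now compute $\|\Phi\|^2$ in the basis of colors. The value $\Phi(A_{e_1},\ldots,A_{e_k})$ is the difference of the two sides of~\eqref{eqSep}, so its absolute value is at most $(2kh)^k$. Therefore, at least $r^{k-1}(2kh)^{-4k}$ tuples of colors satisfy~\eqref{eqSep}. Fix one pair of color $e$ and one of color $e'$. Each of these tuples is a rearrangement of the color sequence of a walk joining one of the two pairs. Hence, for one of the pairs, at least $r^{k-1}(2kh)^{-4k}/(2\cdot k!)$ of the $r^{k-1}$ walks satisfy~\eqref{eqSep}. The lemma follows as $2\cdot k!\leq(2kh)^k$.
\end{proof}

\subsection{Chains of cycles in a random set of colors}\label{subsecChain}

Fix $(\alpha,\beta)$ as in Lemma~\ref{lmWalk}, fix $w\in\Lambda$, and let $d=|w|$. We build a graph $F$ with $d$ edges from paths $P_0,\ldots,P_j$. The path $P_0$ has length $w_0=k$, and its ends are called the \emph{roots}. For $i\geq1$, the path $P_i$ has length $w_i$, has new interior vertices, and joins the ends of the first edge of $P_{i-1}$. Let $F_t$ be the union of $t$ copies of $F$ that share their roots and nothing else.

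A \emph{circuit} of $F_t$ is the edge set of a cycle in the graph obtained by identifying the two roots. Each copy of $F$ has $j+1$ \emph{basic circuits}: the edge set of $P_0$ and, for each $i\geq1$, the edge set of $P_i$ together with the first edge of $P_{i-1}$. The former has size $k$, and the others have size $k+1$ or $k+3$. A \emph{placement} of $F_t$ is a map from its vertex set to $\Omega$ that sends the roots to $\alpha$ and $\beta$, respectively. It gives a color to each edge.

\begin{lemma}\label{lmChain}
Let $E$ be a nonempty set of edges of $F_t$.
\begin{enumerate}[\rm(a)]
\item $E$ has a subset of size at least $(1-2/k)|E|$ that contains no circuit.
\item If $|E|\leq k+3$ and $E$ is not a basic circuit, then some edge of $E$ lies in no circuit contained in $E$.
\item Suppose that $\eta\in E$ lies in no circuit contained in $E$. In a uniformly random placement, conditionally on the colors of the edges in $E-\{\eta\}$, the edge $\eta$ has any given color with probability at most $2h/r$.
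\end{enumerate}
\end{lemma}

\begin{proof}
By construction, the basic circuits form a basis of the binary cycle space. Each has at least $k-1$ private edges, that is, edges in no other basic circuit. A sum of distinct basic circuits contains the private edges of every summand. Thus the circuits in $E$ lie in the span of at most $|E|/(k-1)$ basic circuits, which proves~(a). If $|E|\leq k+3<2(k-1)$, then $E$ contains at most one circuit, and any such circuit is basic. This proves~(b).

For~(c), identify the roots and keep only the edges in $E-\{\eta\}$. The ends of $\eta$ lie in different components, and one of these components, say $C$, does not contain the root. Apply an independent uniformly random element of $X$ to the images of all vertices of $C$. This preserves the distribution of the placement and the colors on $E-\{\eta\}$. Given the original placement, the end of $\eta$ in $C$ is now uniformly distributed on $\Omega$, while its other end has not moved. As every color has valency at most $2h$, part~(c) follows.
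\end{proof}

Call a nonempty set $U$ of colors \emph{tied} if $\nu(U;f)\neq0$ for some $f$ among $e$, $e'$ and the diagonal color.

\begin{definition}\label{defClean}
A placement of $F_t$ is \emph{good} if the edges receive distinct non-diagonal colors and, in each copy of $F$, the color set $U$ of $P_0$ satisfies $\nu(U;e)\neq\nu(U;e')$. It is \emph{clean} if, in addition, every set of at most $k+3$ edges whose color set is tied is a basic circuit.
\end{definition}

\begin{proposition}\label{propClean}
Let $m=\lceil L^{17}\rceil$, and let $\mathcal R$ contain each non-diagonal color independently with probability $p$. Then, with probability at least $1-2^{-T}$, some clean placement of $F_m$ has all its colors in $\mathcal R$.
\end{proposition}

\begin{proof}
Let $\rho=p/T^2$. We may couple $\mathcal R$ so that it contains the union of $T^2$ independent random sets, each of which contains every non-diagonal color independently with probability $\rho$. It suffices to show that the union of $T$ such sets contains the colors of a clean placement of $F_m$ with probability at least $1/2$.

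First consider one such set $\mathcal R_1$. Let $n$ be the number of placements of $F$. By Lemmas~\ref{lmWalk} and~\ref{lmChain}(c) and by~\eqref{eqPar}, the proportion of good placements is at least $L^{-5}-2hd^2/r\geq L^{-6}$. Let $Y$ be the number of good placements of $F$ with all colors in $\mathcal R_1$, divided by $n\rho^d$. Then $\bbE Y\geq L^{-6}$.

Given a set of $d$ colors, Lemma~\ref{lmChain}(a)(c) shows that a uniformly random placement of $F$ has exactly $s$ edges with colors in this set with probability at most $d^s(2hd/r)^{(1-2/k)s}$. Two good placements that share $s$ colors both have all their colors in $\mathcal R_1$ with probability $\rho^{2d-s}$. Hence
\[
\bbE Y^2\leq\sum_{s\geq0}\big(2hd^2r^{2/k-1}/\rho\big)^s\leq\sum_{s\geq0}\big(2hd^2T^2r^{-3/k}\big)^s\leq2,
\]
where we used $\varepsilon\geq5/k$ and~\eqref{eqPar}. Call the trial \emph{successful} if $Y\geq L^{-6}/2$. By the Paley--Zygmund inequality, this happens with probability at least $L^{-12}/8$. In a successful trial, select uniformly one of the good placements with all colors in $\mathcal R_1$. For each placement $\varphi$ of $F$,
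\begin{equation}\label{eqDominate}
\Pr(\text{the trial is successful and selects }\varphi)\leq\frac{\rho^d}{n\rho^dL^{-6}/2}=\frac{2L^6}{n}.
\end{equation}

Now perform $T$ independent trials, one for each copy of $F$ in $F_T$. The expected number of successes is at least $L^{18}/8$. By Chebyshev's inequality, there are at least $m$ successes with probability at least $3/4$.

Let $E$ be a nonempty set of at most $k+3$ edges of $F_T$ that is not a basic circuit. Say that a placement \emph{spoils} $E$ if $E$ consists of two edges of the same color, or if the colors on $E$ are distinct and form a tied set. Take $\eta\in E$ as in Lemma~\ref{lmChain}(b). Given the colors on $E-\{\eta\}$, at most $3(k+3)!\,(2h)^{k+2}$ colors of $\eta$ complete a tied set. Indeed, we may fix the ends of the walk for each of the three possible end colors, choose the order of its steps, and follow the known colors inwards from both ends. This determines the color of the remaining step. Thus, by Lemma~\ref{lmChain}(c) and~\eqref{eqPar}, a uniformly random placement spoils $E$ with probability at most $4L^2/r$.

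The set $E$ meets at most $k+3$ copies of $F$. By~\eqref{eqDominate} and independence, the probability that their trials all succeed and the selected placements spoil $E$ is at most $(2L^6)^{k+3}\cdot4L^2/r$. There are at most $(Td)^{k+3}$ choices for $E$. So the probability that this happens for some $E$ is at most
\[
(2TdL^6)^{k+3}\cdot\frac{4L^2}{r}\leq\frac{L^{38(k+3)+3}}{r}\leq\frac{L^{55k}}{r}\leq\frac14.
\]
Consequently, with probability at least $1/2$, there are at least $m$ successes and no set is spoiled. Any $m$ of the selected placements then form a clean placement of $F_m$.
\end{proof}

\subsection{The leading terms}

We can now prove the bound required in~\eqref{eqFourier}.

\begin{proposition}\label{propBias}
For each nonzero $\theta\in\bbF_q^\Lambda$, we have $|\bbE\,\psi(P_{e,e',\theta})|\leq2^{-T}+\exp(-2L)$.
\end{proposition}

\begin{proof}
Among the sequences $w\in\Lambda$ with $\theta_w\neq0$, choose one with $d=|w|$ as large as possible. We apply Subsection~\ref{subsecChain} to this $w$.

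Let $\mathcal R$ be as in Proposition~\ref{propClean}, and write $p_f=\Pr(\xi_f=1)$. We generate the variables of the non-diagonal colors independently given $\mathcal R$, as follows. If $f\in\mathcal R$, then $\xi_f$ is uniform on $\{0,1\}$. Otherwise, $\xi_f=1$ with probability $(p_f-p/2)/(1-p)$, which lies in $[0,1]$. This gives the correct joint distribution.

Condition on a set $\mathcal R$ that contains the colors of a clean placement of $F_m$. Fix such a placement, and identify the $md$ edges of $F_m$ with their colors. Condition also on the values of all $\xi_f$ with $f$ outside $F_m$. The remaining variables are independent and uniform. We determine the monomials of $P_{e,e',\theta}$ that involve $d$ distinct remaining variables.

For $w'\in\Lambda$, expanding~\eqref{eqQ} shows that the square-free part of the polynomial $Q_{w'}(A)[e]-Q_{w'}(A)[e']$ is
\begin{equation}\label{eqExpand}
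\sum\big(\nu(U_0;e)-\nu(U_0;e')\big)\prod_{i=1}^j\nu(U_i;f_{i-1})\prod_{f\in U_0\cup\cdots\cup U_j}\xi_f.
\end{equation}
Here the sum is over pairwise disjoint sets of colors $U_0,\ldots,U_j$ with $|U_i|=w_i'$, and over colors $f_i\in U_i$ for $i<j$. By the choice of $d$, the monomials that we seek arise only from terms of~\eqref{eqExpand} in which $|w'|=d$ and every $U_i$ lies in $F_m$.

Consider such a term with nonzero coefficient. The set $U_0$ is tied and has size $k$. Since the placement is clean, $U_0$ is the path $P_0$ of some copy of $F$. Suppose inductively that $U_{i-1}$ is the path $P_{i-1}$ of this copy. As $\nu(U_i;f_{i-1})\neq0$, some closed walk uses each color of $U_i\cup\{f_{i-1}\}$ exactly once. This set is therefore tied and has size at most $k+3$, so it is a basic circuit. It meets $P_{i-1}$ in exactly one edge, and the only basic circuit with this property is the one containing $P_i$. Thus $U_i$ is the path $P_i$, and $f_{i-1}$ is the first edge of $P_{i-1}$.

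It follows that $w'=w$, and that there is exactly one such term for each of the $m$ copies of $F$. Its coefficient is a product of integers that are nonzero, by Definition~\ref{defClean} and the construction of $F$. By~\eqref{eqPar}, each of them has absolute value at most $L^2<q$. Since $\theta_w\neq0$, the conditioned polynomial has the form in Lemma~\ref{lmBNS}. Hence the conditional expectation of $\psi(P_{e,e',\theta})$ has absolute value at most
\[
\exp\Big(-\frac{8m}{4^dq^2}\Big)\leq\exp\Big(-\frac{8L^{17}}{L^{12}\cdot4L^4}\Big)=\exp(-2L).
\]
By Proposition~\ref{propClean}, the other sets $\mathcal R$ have total probability at most $2^{-T}$.
\end{proof}

\section{Proof of the main results}\label{sec5}

\subsection{Proof of Theorem~$\ref{thmMain}$ and its corollary}

\begin{proof}[Proof of Theorem~$\ref{thmMain}$]
By~\eqref{eqFourier} and Proposition~\ref{propBias}, two given colors have the same signature with probability at most
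\[
q^{-2^j}+2^{-T}+\exp(-2L)\leq3\cdot2^{-\lambda^2}.
\]
There are at most $r^2\leq\exp(2\lambda)$ pairs of colors, and $\lambda>200$. Hence the signatures are distinct with probability at least $1-\exp(-\lambda)$. Now apply Lemma~\ref{lmSignature}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corAut}$]
Apply Theorem~\ref{thmMain} with $\varepsilon=9/10$ and with probability $1/2$ for each non-diagonal color. Its hypotheses hold for large $r$, since then $\lambda=r^{0.00027}\geq r^{1/4000}\log r$. In particular, $X^*$ is the automorphism group of some graph. Conversely, if $X=\Aut(\Gamma)$, then $X\leq X^*\leq\Aut(\Gamma)=X$.
\end{proof}

\subsection{Proof of Theorem~$\ref{thmCayley}$}

By Corollary~\ref{corAut}, it suffices to prove the following deterministic statement.

\begin{proposition}\label{propCayley}
If $\Gamma=\Cay(G,S)$ satisfies $\calW(\Gamma)=\calW(R(G))$, then statements~{\rm(a)} and~{\rm(b)} of Theorem~$\ref{thmCayley}$ hold for $\Gamma$.
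\end{proposition}

\begin{proof}
(a) The algebra $\calW(R(G))$ is quasi-thin, and its thin residue consists of the basic sets in $\la x^2\mid x\in G-N\ra$. By Lemma~\ref{lmGroup}, this subgroup has order at most $2$ unless $G$ is abelian, in which case it is the subgroup of all squares. It is therefore a Klein four-group only if $G\cong C_4^2\times C_2^\ell$. The assertion follows from Lemma~\ref{lmKnown}(a)(b).

(b) Suppose first that $G$ is generalized dicyclic or $G\cong C_4\times C_2^\ell$. Then $G$ has a subgroup $H$ of index $2$ and a central involution $z\in H$ such that $xz=x^{-1}$ for all $x\in G-H$. Multiplying one coset of $H$ by $z$, and fixing the other pointwise, preserves every color. The two cosets give two automorphisms with disjoint supports, so $\Gamma$ has quantum symmetry by Lemma~\ref{lmKnown}(d).

Now let $G$ be any other group, and let $(u_{x,a})$ be a magic unitary commuting with the adjacency matrix of $\Gamma$. Fix $P=u_{x,a}$ and $g\in G$. We show that $P$ commutes with every entry of row $gx$, using Lemma~\ref{lmKnown}(c) throughout. Two projections commute if their product is self-adjoint. If $g\in N$, then $Pu_{gx,b}=0$ for $b\neq ga$, and so $Pu_{gx,ga}=P$, as required.

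Assume that $g\notin N$. By Lemma~\ref{lmGroup}, the group $G$ is abelian, and we write it additively. Then $2g\neq0$, and $|2G|\geq3$ as $G\not\cong C_4\times C_2^\ell$. We argue in the manner of~\cite{Sch2020b}. Choose $s\in G$ with $2s\notin\{0,-2g\}$, and let
\[
Y_\pm=u_{x+g,\,a\pm g}\ \text{ and }\ Z_\pm=u_{x+s,\,a\pm s}.
\]
The projection $P$ annihilates the other entries of these two rows, so $P=P(Y_++Y_-)=P(Z_++Z_-)$. Since $g+s\neq\pm(g-s)$, we have $Y_+Z_-=Z_+Y_-=0$. Moreover, $Y_+u_{x,b}Z_-=0$ unless $b\in\{a,a+2g\}\cap\{a,a-2s\}=\{a\}$. Summing over $b$ gives $Y_+PZ_-=Y_+Z_-=0$. Hence
\[
Y_+PY_-=Y_+P(Z_++Z_-)Y_-=0.
\]
Thus $Y_+P=Y_+PY_+$ is self-adjoint, and so is $PY_-=Y_-PY_-$. Therefore $P$ commutes with $Y_+$ and $Y_-$, and $\Gamma$ has no quantum symmetry.
\end{proof}

\subsection{Proof of Theorem~$\ref{thmVT}$}

We use two counting results. By~\cite{SX2026}, the proportion of non-Cayley graphs among the unlabeled vertex-transitive graphs of order $r$ is exponentially small in $r$. By~\cite{P1993}, there are $2^{O((\log r)^3)}$ groups of order $r$ up to isomorphism. We also use two algorithms. Canonical forms can be computed in polynomial time for vertex-colored graphs with color classes of bounded size~\cite{BL1983}, and in time $\exp((\log r)^{O(1)})$ for all graphs of order $r$~\cite{B2019}.

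\begin{proof}[Proof of Theorem~$\ref{thmVT}$]
(a) For a group $G$ of order $r$, let $c(G)=(r+i(G))/2$, where $i(G)$ is the number of elements of order at most $2$. Then $G-\{1\}$ has $2^{c(G)-1}$ inverse-closed subsets. Let $c^*$ be the maximum of $c(G)$ over the groups of order $r$, attained by $G_0$.

We first bound the number of unlabeled Cayley graphs from below. For large $r$, Corollary~\ref{corAut} and Lemma~\ref{lmGroup} show that at least $2^{c^*-2}$ connection sets in $G_0-\{1\}$ give graphs with at most $8r$ automorphisms. Fix such a graph $\Gamma$ and a vertex $v$ of it. If $\Cay(G_0,S)\cong\Gamma$, then some isomorphism sends $1$ to $v$. It induces an embedding $G_0\to\Aut(\Gamma)$, which determines the isomorphism and hence $S$. Since $G_0$ is generated by at most $\log_2r$ elements, there are at most $(8r)^{\log_2r}$ such embeddings. So there are at least $2^{c^*-O((\log r)^2)}$ unlabeled Cayley graphs of order $r$.

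Call $G$ \emph{exceptional} if it is generalized dicyclic, or of the form $C_4\times C_2^\ell$ or $C_4^2\times C_2^\ell$. In the first case, $c(G)\leq5r/8$, while the dihedral group of order $r$ shows that $c^*\geq3r/4$. In the other cases, $c(G)\leq3r/4$, while the elementary abelian group of order $r$ shows that $c^*=r$. Hence $c(G)\leq c^*-r/8$ for every exceptional $G$.

Call a graph \emph{typical} if it is isomorphic to a Cayley graph on a non-exceptional group $G$ that satisfies~\eqref{eqMain} with $X=R(G)$. By Corollary~\ref{corAut}, the number of unlabeled Cayley graphs of order $r$ that are not typical is at most
\[
2^{c^*+O((\log r)^3)}\big(\exp(-r^{1/4000})+2^{-r/8}\big).
\]
Comparing this with the lower bound, and adding the non-Cayley graphs, we find that for large $r$ at most a proportion $\exp(-r^{1/5000})$ of the unlabeled vertex-transitive graphs of order $r$ are not typical. Typical graphs have the required properties by~\eqref{eqMain} and Proposition~\ref{propCayley}.

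(b) Given a graph $\Gamma$, run the Weisfeiler--Leman algorithm, which lists the basis relations of $\calW(\Gamma)$ in a canonical order. Suppose that $\calW(\Gamma)$ is quasi-thin. For each vertex $v$, color every vertex $u$ by the basis relation containing $(v,u)$. The color classes have size at most $2$, so we can compute canonical forms of these $r$ colored graphs in polynomial time. Output the underlying graph of the lexicographically least one. If $\calW(\Gamma)$ is not quasi-thin, use the algorithm of~\cite{B2019}. The case distinction is invariant under isomorphism, so this defines a canonical form.

Every Cayley graph satisfying~\eqref{eqMain} with $X=R(G)$ falls into the first case. By the proof of part~(a) and by Corollary~\ref{corAut}, the second case has probability at most $\exp(-r^{1/5000})$ for large $r$ under either distribution in the statement. Its contribution to the average running time therefore tends to $0$.
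\end{proof}

\end{document}
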